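\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
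\title{The dead leaves prior:\\ exact denoising risk and adaptation to other images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\noindent{\bf Abstract} We study the dead leaves model with size density $r^{-\alpha}$, $1<\alpha<3$, and no smallest size, as a prior for images observed in white noise of level $\sigma$. Under an entropy condition on the shapes, we prove that the Bayes risk is equivalent to an explicit constant times $(\sigma^2\log(1/\sigma))^{(3-\alpha)/2}$, and we find the corresponding equivalent of the rate--distortion function. We then apply the Bayes denoiser to images that do not come from the prior. For finite-dimensional families of convex shapes, it satisfies an oracle inequality on every image. With disks, this makes it minimax up to logarithms simultaneously over bounded variation, Besov classes and piecewise constant images with $C^2$ edges. On dead leaves images with any other exponent, it attains their own Bayes risk, constant included, at most noise levels.

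\section{Introduction and motivations}

A photograph shows objects of all sizes, each hiding part of those behind it. The dead leaves model of Matheron, \cite{Mat68}, isolates this mechanism: colored shapes are thrown on the plane, and at each point one sees the uppermost. When sizes have density $r^{-\alpha}$, it reproduces many statistics measured on natural images (\cite{Rud97}, \cite{AGM99}, \cite{LMH01}). Gousseau and Roueff (\cite{GR03}, \cite{GR07}) showed that no smallest size is needed when $1<\alpha<3$, and studied the Besov regularity of the resulting field. They were looking for a prior for restoration, and \cite{GR03} ends with the open problem of using the model in this way, either through its smoothness or as a Bayes prior.

This problem has since been approached mostly by experiment. Levin, Nadler, Durand and Freeman, \cite{LNDF12}, used dead leaves to discuss the limits of denoising, for an oracle that is given the segmentation. Zoran and Weiss, \cite{ZW12}, used them to explain the success of Gaussian mixture priors. Most strikingly, networks trained only on dead leaves images denoise real photographs well (\cite{AGL21}, \cite{AGLS25}). The target of such a training, for the quadratic loss, is the posterior mean under the dead leaves prior. To our knowledge, neither the risk of this estimator under the model nor any guarantee for it outside the model was known.

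In this article we obtain both. Let $Y$ be the random shape and let $c,c'$ be two independent colors. Theorem~\ref{thm:risk} states that the Bayes risk on the unit square, in white noise of level $\sigma\to0$, is equivalent to
$$
\frac{E|Y|^{(\alpha-1)/2}}{E|Y|}\;E|c-c'|^{\alpha-1}\;\Bigl(2(3-\alpha)\,\sigma^2\log\frac1\sigma\Bigr)^{(3-\alpha)/2}.
$$
To first order, all the error comes from small objects that cannot be detected, and shapes matter only through their areas. The formula holds for every $\alpha\in(1,3)$ with disks or rectangles, and for $\alpha>2$, the range of natural images, with arbitrary shapes of bounded boundary length. We also find the rate--distortion function and, up to a logarithm, the size of the patches that an optimal denoiser has to look at.

Theorem~\ref{thm:oracle} concerns an arbitrary image $f$. Up to logarithms, the dead leaves denoiser does as well on $f$ as the best fit of $f$ by finitely many overlapping leaves, at a price $\sigma^2$ per leaf. With disks it therefore reaches, without any tuning, the minimax rate on bounded variation and Besov classes, and also the rate $\sigma^{4/3}$ for smooth edges, which wavelet thresholding misses. This may be surprising, since typical samples of the prior are much rougher than such images. The reason is occlusion: a few leaves placed near the top of the pile hide all the clutter, and this costs little prior mass. Theorem~\ref{thm:mismatch} adds that a wrong exponent $\alpha$ in the prior costs nothing to first order, at most noise levels.

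Several ideas are borrowed. Thresholds of the form $\sigma\sqrt{2\log(1/\mbox{sparsity})}$, and risks of the above form, go back to Donoho and Johnstone, \cite{DJ94}, for sparse sequences; see \cite{ACDH05} for the detection of one geometric object. We use the identities between estimation error and information of \cite{GSV05} and \cite{Ver10}, in the manner of \cite{Bar98} and \cite{NZ20}. Theorem~\ref{thm:oracle} follows the prior mass and testing scheme of \cite{GGV00}. Priors designed to adapt to inhomogeneous smoothness or to boundaries are studied in \cite{ADH21}, \cite{AC24} and \cite{LG17}. Our prior is fixed in advance and has no independent coordinates, and the usual sieve is missing, because its typical samples are more complex than the images to be recovered. The main new tool, Proposition~\ref{prop:self}, replaces the sieve. It says that the part of a dead leaves image that is hard to describe is small compared with the distance from that image to any fixed function.

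Section~\ref{sec:tools} gathers general facts on Gaussian observations and Poisson processes. Section~\ref{sec:prior} defines the prior. We compute the Bayes risk in Section~\ref{sec:risk}, and turn to other images in Section~\ref{sec:other}.

\section{Gaussian observations and Poisson processes}
\label{sec:tools}

In this section we fix notation and recall two tools. Logarithms are natural, $|S|$ is the area of $S$, and $D(x,r)$ is the closed disk with center $x$ and radius $r$. The letter $C$ denotes constants that depend only on the model, unless other arguments are shown.

\subsection{Denoising in white noise}

An \emph{image} is a measurable map from a square $Q\subset[0,1]^2$ to $[0,1]$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(Q)$ and $L^1(Q)$. Any three images satisfy
\begin{equation}\label{eq:triv}
\|f-g'\|^2\le\|f-g\|^2+2\|g-g'\|_1 .
\end{equation}
We observe $Z=f+\sigma W$, where $W$ is a standard Gaussian white noise on $Q$. Throughout,
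$$
s=\sigma^{-2},\qquad L=\log(1/\sigma).
$$
Let $I$ be a random image with law $\Pi$. The posterior $\Pi(dg\,|\,Z)$ is proportional to $\exp(s\langle g,Z\rangle-s\|g\|^2/2)\,\Pi(dg)$. Its mean $\hat f_s$ is the \emph{Bayes denoiser}. We set
$$
\rho(f,s)=E\|\hat f_s(f+\sigma W)-f\|^2,\qquad m(s)=E\rho(I,s).
$$
Thus $m(s)$ is the smallest mean square error with which $I$ can be estimated, and it is nonincreasing in $s$. Mutual information is denoted by $\MI$ and entropy by $H$. The next lemma is essentially contained in \cite{GSV05}, \cite{Ver10} and \cite{Bar98}.

\begin{lemma}\label{lem:info}
\begin{enumerate}[{\rm (i)}]
\item For every image $f$ and every event $\calA$ of positive probability,
$$\int_0^s\rho(f,u)\,du\le 2\log\frac1{P(\calA)}+s\,E\bigl[\|I-f\|^2\,\big|\,\calA\bigr].$$
\item For every random element $J$ of $L^2(Q)$ defined jointly with $I$,
$$\int_0^s m(u)\,du=2\,\MI(I;I+\sigma W)\le 2\,\MI(I;J)+s\,E\|I-J\|^2 .$$
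\end{enumerate}
\end{lemma}

\paragraph{proof}
Let $X_u=uf+B_u$, where $B$ is a cylindrical Brownian motion, and let $N_u=\int\exp(\langle g,X_u\rangle-u\|g\|^2/2)\,\Pi(dg)$. It\^o's formula gives $d\log N_u=\langle\hat f_u,dX_u\rangle-\frac12\|\hat f_u\|^2du$, with $\hat f_u$ evaluated at $X_u/u$. Hence
$$
\frac12\int_0^s\rho(f,u)\,du=\frac s2\|f\|^2-E\log N_s .
$$
Restricting the integral defining $N_s$ to $\calA$ and using Jensen's inequality gives (i). The right-hand side is the relative entropy of the law of $f+\sigma W$ with respect to that of $Z=I+\sigma W$, so its average over $f\sim\Pi$ is $\MI(I;Z)$. Finally, take $W$ independent of $(I,J)$. Then $\MI(I;Z)\le\MI(J;Z)+\MI(I;Z\,|\,J)$, where the first term is at most $\MI(I;J)$ and the second at most $\frac s2E\|I-J\|^2$.
\cqfd

\subsection{Sums over a Poisson process}

Let $\Phi$ be a Poisson process of points $(\ell,t)$, $t>0$, with intensity $\lambda(d\ell)\,dt$. We shall use the Mecke formula (see \cite{LP17}): for $F\ge0$,
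$$
E\sum_{(\ell,t)\in\Phi}F\bigl(\ell,t,\Phi\setminus\{(\ell,t)\}\bigr)=\iint EF(\ell,t,\Phi)\,\lambda(d\ell)\,dt .
$$

\begin{lemma}\label{lem:dev}
Let $F(\ell,t)\in[0,M]$ be predictable with respect to the variable $t$. Put $X=\sum_\Phi F$ and $\tilde X=\iint F\,d\lambda\,dt$, and assume that $\tilde X<\infty$ a.s. Then for $\zeta>0$,
$$
P(X>2\tilde X+M\zeta)\le e^{-\zeta},\qquad P(\tilde X>2X+2M\zeta)\le e^{-\zeta}.
$$
\end{lemma}

\paragraph{proof}
For $\theta=\pm1$, the variable $\exp\bigl(\theta X/M-\iint(e^{\theta F/M}-1)\,d\lambda\,dt\bigr)$ is the terminal value of a positive local martingale started at $1$, so its mean is at most $1$. Apply Markov's inequality, with $e^x-1\le2x$ and $1-e^{-x}\ge x/2$ on $[0,1]$.
\cqfd

\section{The dead leaves prior}
\label{sec:prior}

We now define the field of \cite{GR03} directly, without a limiting procedure, and state our assumptions on shapes and colors.

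\subsection{Definition}

Fix $\alpha\in(1,3)$ and write
$$
p=\alpha-1,\qquad\kappa=3-\alpha,\qquad\mbox{so that }p+\kappa=2 .
$$
The color $c$ is a nonconstant random variable in $[0,1]$. The shape $Y$ is a random element of a class $\calY$ of compact subsets of $\R^2$, and $v=E|Y|$. As in \cite{GR03}, we always assume that
\begin{itemize}
\item[{\bf (A-1)}] there are $0<a_1<a_2$ such that $D(0,a_1)\subset Y\subset D(0,a_2)$ for all $Y\in\calY$.
\end{itemize}
A \emph{leaf} is a quadruple $\ell=(x,r,Y,c)$, and it occupies the set $S_\ell=x+rY$. Let
$$
\lambda(d\ell)=\frac\kappa v\,r^{-\alpha}\indi(0<r\le1)\,dx\,dr\,P(dY)\,P(dc),
$$
and let $\Phi$ be a Poisson process with intensity $\lambda(d\ell)\,dt$. We call $t>0$ the \emph{depth} of the leaf. For all $y\in\R^2$ and $u,h\in(0,1]$,
\begin{equation}\label{eq:rates}
\lambda\{r\le u,\ y\in S_\ell\}=u^\kappa,\qquad
\lambda\{r\ge u,\ S_\ell\cap[0,h]^2\ne\emptyset\}\le C(h^2u^{-p}+1).
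\end{equation}
In particular, the leaves containing a given point arrive at rate one.

\begin{definition}
The \emph{top leaf} at $y$ is the leaf of smallest depth that contains $y$. Its depth is $\tau(y)$ and its color is $I(y)$. The law $\Pi$ of $I$ is the \emph{dead leaves prior}.
\end{definition}

Almost surely the top leaf exists at almost every point, and we put $I=0$ elsewhere. Deleting the leaves with $r\le r_0$ changes $I(y)$ with probability at most $r_0^\kappa$. So $I$ is the small scale limit constructed in \cite{GR03}, the largest size $r_1$ of that paper being absorbed into $Y$. The variables $\tau(y)$ and $I(y)$ are independent, $\tau(y)$ is exponential with mean one, and $I(y)$ has the law of $c$.

\subsection{Basic properties}

Let $\varpi(\delta)$ be the supremum over $|w|\le\delta$ of the $\lambda$-measure of the leaves that contain exactly one of the points $0$ and $w$. Next, cut $[0,1]^2$ into finitely many squares of diameter at most $a_1/2$. Let $\tau^*$ be the first depth by which each of these squares has received the center of a leaf with $r\ge1/2$. These leaves cover $[0,1]^2$.

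\begin{lemma}\label{lem:basic}
\begin{enumerate}[{\rm (i)}]
\item The top leaves at $y$ and $y'$ differ with probability at most $\varpi(|y-y'|)$, and $\varpi(\delta)\to0$ as $\delta\to0$.
\item We have $P(\tau^*>C\zeta)\le e^{-\zeta}$ for $\zeta\ge1$. For $F\ge0$,
$$E\sum_{(\ell,t)\in\Phi,\ t\le\tau^*}F(\ell)=E\tau^*\int F\,d\lambda .$$
If $F$ is the indicator of a set of measure at most $\mu$, with $\mu\ge1$, the sum has second moment at most $C\mu^2$.
\end{enumerate}
\end{lemma}

\paragraph{proof}
The top leaves differ when the first leaf meeting $\{y,y'\}$ contains only one of the two points, and such first leaves arrive at rate at least one. The measure in the definition of $\varpi$ equals $\frac\kappa v\int_0^1E|rY\sd(rY+w)|\,r^{-\alpha}dr$, which tends to $0$ with $w$ by dominated convergence. This proves (i).

The depth $\tau^*$ is a maximum of finitely many exponential variables. Adding a leaf at depth $t$ does not affect the event $\{\tau^*\ge t\}$, so the identity follows from the Mecke formula. If $N(t)$ counts the leaves of the given set down to depth $t$, then $EN(\tau^*)^2\le\sum_{n\ge0}(EN(n+1)^4)^{1/2}P(\tau^*>n)^{1/2}\le C\mu^2$.
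\cqfd

\subsection{Shapes and collages}

Let $\calS=\{x+rY:\ x\in[0,1]^2,\ r\in[\frac12,1],\ Y\in\calY\}$, with the pseudo-distance $|S\sd S'|$. Let $\calN(\epsilon)$ be the smallest size of an $\epsilon$-net of $\calS$. We shall use the following assumptions.
\begin{itemize}
\item[{\bf (A-2)}] $\log\calN(\epsilon)\le C\epsilon^{-\gamma}$ for $\epsilon\le1$, with some $\gamma>0$ such that $\omega:=2\gamma/(1+\gamma)<\alpha-1$.
\item[{\bf (A-3)}] The elements of $\calY$ are convex, and there are $b,k>0$ such that $P(|Y\sd Y_0|\le\epsilon)\ge b\epsilon^k$ for all $Y_0\in\calY$ and $\epsilon\le1$.
\item[{\bf (A-4)}] The color $c$ has a density bounded away from zero on $[0,1]$.
\end{itemize}
Assumption (A-3) holds for a disk, for a fixed convex set turned by a uniform angle, and for rectangles or ellipses with uniformly distributed axes. It implies that, for $r,r'\le1$,
\begin{equation}\label{eq:lip}
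|(x+rY)\sd(x'+r'Y')|\le C\bigl(|x-x'|+|r-r'|+|Y\sd Y'|\bigr).
\end{equation}
It also implies that an $\epsilon$-separated subset of $\calY$ has at most $C\epsilon^{-k}$ elements. Hence $\log\calN(\epsilon)\le C\log(2/\epsilon)$, and (A-2) holds for every $\alpha$.

\begin{remark}
Assumption (A-2) does not restrict the law of $Y$ on $\calY$. For arbitrary convex shapes one can take $\gamma=1/2$, see \cite{Bro76}, so it holds when $\alpha>5/3$. Suppose instead that every boundary meets at most $C\delta^{-d}$ squares of a grid of mesh $\delta$, with $1\le d<2$. Approximate a set by the squares whose centers it contains, and list the edges of this approximation. This gives $\log\calN(C\delta^{2-d})\le C\delta^{-d}\log(1/\delta)$, so (A-2) holds when $\alpha>1+d$. Boundaries made of one curve of bounded length correspond to $d=1$.
\end{remark}

\begin{definition}
A \emph{collage} is an image obtained by laying finitely many leaves, with sizes in $(0,1]$, shapes in $\calY$ and colors in $[0,1]$, over one another on a constant background. We write $n(g)$ for the number of leaves of the collage $g$.
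\end{definition}

Let $g,g'$ be collages with the same background and with leaves $(S_i,c_i)$ and $(S_i',c_i')$ in the same order. At a point lying in no $S_i\sd S_i'$, the same index is on top in both. Hence
\begin{equation}\label{eq:perturb}
\|g-g'\|_1\le\sum_i\bigl(|S_i\sd S'_i|+|c_i-c'_i|\,|S_i|\bigr).
\end{equation}

\section{The Bayes risk at small noise}
\label{sec:risk}

In this section the image is drawn from the prior. We first show that no estimator can recover leaves below a certain threshold, then that the remaining leaves have a short description. Lemma~\ref{lem:info} shows that these two bounds match.

\subsection{Definitions and main result}

For $h\in(0,1]$, let $R_h(\sigma)=h^{-2}m(s)$ be the Bayes risk per unit area when the window is $Q=Q_h=[0,h]^2$. With $c'$ an independent copy of $c$, define
$$
T=\sqrt{2\kappa\,\sigma^2L},\qquad K=\frac{E|Y|^{p/2}}{E|Y|}\,E|c-c'|^p .
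$$
For the unit disk and uniform colors, $K=2\pi^{-\kappa/2}/(\alpha(\alpha+1))$.

\begin{theorem}\label{thm:risk}
Under {\rm (A-2)}, $R_1(\sigma)\sim KT^\kappa$ as $\sigma\to0$. Under {\rm (A-3)}, we have $R_h(\sigma)\sim KT^\kappa$ for every choice of $h=h(\sigma)\le1$ such that $h^2/T^p\to\infty$.
\end{theorem}

The proof rests on the next two propositions.

\subsection{Leaves that cannot be detected}

\begin{proposition}\label{prop:lower}
Along any sequence of pairs $(\sigma,h)$ with $\sigma\to0$, we have $\liminf T^{-\kappa}R_h(\sigma)\ge K$.
\end{proposition}

\paragraph{proof}
We may assume that $R:=R_h(\sigma)\le(K+1)T^\kappa$ along the sequence. Write $\hat f$ for the Bayes denoiser, and let $y$ be uniform on $Q_h$ and independent of $(\Phi,W)$. Adding a leaf $\ell$ at depth $t$ to $\Phi$ adds to the image the function
$$
g=(c-I)\,\indi_{S_\ell\cap\{\tau>t\}} .
$$
Apply the Mecke formula to the top leaf at $y$, and substitute $r=Tu$ and $x=y-rw$ with $w\in Y$. This gives
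\begin{equation}\label{eq:mecke}
\frac R{T^\kappa}=\frac\kappa v\int G\;u^{\kappa-1}\indi(u\le1/T)\,\indi(w\in Y)\,du\,dw\,dt\,P(dY)\,P(dc),
\end{equation}
where $G=E\bigl[\indi(t<\tau(y))\,(c-\hat f(Z+g)(y))^2\bigr]$.

Fix $(u,w,t,Y,c)$ and $\eta\in(0,\frac12)$, and consider the events
$$
\calG=\{u^2|Y|(c-I(y))^2\le1-2\eta\},\qquad\calG'=\{\|g\|^2\le(1-\eta)T^2\}.
$$
We have $\|g\|^2/T^2\le u^2\int_Y\bigl(c-I(y+Tu(w'-w))\bigr)^2dw'$. By Lemma~\ref{lem:basic}(i), the right-hand side differs from $u^2|Y|(c-I(y))^2$ by a variable that tends to $0$ in mean. Hence $P(\calG\setminus\calG')\to0$.

Condition on $\Phi$ and $y$. Under the law of $Z+g$, the log-likelihood ratio of that law to the law of $Z$ is Gaussian, with mean $s\|g\|^2/2$ and variance $s\|g\|^2$. On $\calG'$ these are at most $(1-\eta)\kappa L$ and $2\kappa L$. By Chebyshev's inequality, the log-likelihood ratio then exceeds $(1-\eta/2)\kappa L$ with probability at most $8/(\eta^2\kappa L)$. Changing measure on the complement, we get for every $\epsilon>0$
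\begin{align*}
P\bigl(\calG',\ |\hat f(Z+g)(y)-I(y)|>\epsilon\bigr)
&\le\sigma^{-(1-\eta/2)\kappa}P\bigl(|\hat f(Z)(y)-I(y)|>\epsilon\bigr)+\frac8{\eta^2\kappa L}\\
&\le\sigma^{-(1-\eta/2)\kappa}\,\frac R{\epsilon^2}+\frac8{\eta^2\kappa L}.
\end{align*}
This tends to $0$, because $R\le C\sigma^\kappa L^{\kappa/2}$. So on $\calG$ the denoiser returns, up to $o(1)$ in probability, the color $I(y)$ lying under the added leaf. The law of $(\tau(y),I(y))$ does not depend on $(\sigma,h)$. Letting $\eta\to0$, we obtain
$$
\liminf G\ge e^{-t}E_{c'}\bigl[(c-c')^2\,\indi(u^2|Y|(c-c')^2<1)\bigr].
$$
We now use Fatou's lemma in (\ref{eq:mecke}). Integrating over $t$, $w$ and $u$ leaves
$$
v^{-1}E\Bigl[|Y|(c-c')^2\bigl(|Y|(c-c')^2\bigr)^{-\kappa/2}\Bigr]=K,
$$
where the integrand is $0$ when $c=c'$.
\cqfd

\subsection{A short description of the image}

In this subsection $T$ is a free parameter tending to $0$.

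\begin{proposition}\label{prop:code}
Assume {\rm (A-2)} and $h=1$, or {\rm (A-3)} and $h^2/T^p\to\infty$. For every $\epsilon>0$ and $T$ small enough, there is a random image $J$ on $Q_h$, taking countably many values, such that
$$
E\|I-J\|^2\le(K+\epsilon)\,h^2T^\kappa,\qquad
H(J)\le\frac\kappa p(K+\epsilon)\,h^2T^{-p}\,\log(T^{-\kappa}).
$$
\end{proposition}

\paragraph{proof}
In both cases $h/T\to\infty$. Fix $A>1$. Call a leaf \emph{large} if $r>AT$, \emph{medium} if $T/A<r\le AT$, and \emph{small} otherwise. Let $I_A$ and $\tau_A$ be the image and the depth formed by the large leaves alone. They are independent of the other leaves. At each point they are also independent of each other, and $\tau_A(y)$ is exponential with parameter $1-(AT)^\kappa\to1$.

\medskip\noindent\emph{Step 1: selecting medium leaves.}
A medium leaf $(x,r,Y,c)$ at depth $t$ is \emph{retained} if
$$
x\in Q_h,\qquad t<\tau_A(x),\qquad r^2|Y|(c-I_A(x))^2>T^2 .
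$$
Integrating $r^{-\alpha}$ over $r>T|Y|^{-1/2}|c-I_A(x)|^{-1}$ shows that the number $N_1$ of retained leaves satisfies
\begin{equation}\label{eq:N1}
EN_1\le(1+o(1))\,\frac\kappa pK\,h^2T^{-p}.
\end{equation}
Let $J^*$ be $I_A$ with the retained leaves laid on top, in any order. Let $\calM(y)$ be the set of small or medium leaves that contain $y$ and have depth less than $\tau_A(y)$. Then
\begin{multline*}
(I-J^*)^2(y)\le\sum_{\ell\in\calM(y)\text{ not retained}}(c_\ell-I_A(y))^2\\
+\#\{\ell\text{ retained}:\ y\in S_\ell,\ t_\ell\ge\tau_A(y)\}+\indi(\#\calM(y)\ge2).
\end{multline*}
Indeed, if the last two terms vanish, then either $I(y)=J^*(y)$, or $\calM(y)$ consists of one leaf, which is not retained, and $J^*(y)=I_A(y)$.

Given the large leaves, $\#\calM(y)$ is Poisson with mean $(AT)^\kappa\tau_A(y)$. So the third term has mean $o(T^\kappa)$. A medium leaf containing $y$ has its center $x$ within distance $a_2AT$ of $y$. As in Lemma~\ref{lem:basic}(i), the top large leaves at $x$ and $y$ coincide with probability $1-o(1)$, uniformly. Since $\tau_A$ is bounded in $L^2$, the event that they differ contributes $o(T^\kappa)$ to the means of the first two terms. When they coincide, the leaf is not counted in the second term.

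It remains to bound the first term when these top leaves coincide. Suppose that $y$ is at distance more than $a_2AT$ from $\partial Q_h$. Then a medium leaf of $\calM(y)$ that is not retained satisfies $r^2|Y|(c-I_A(y))^2\le T^2$. The integral computed at the end of the proof of Proposition~\ref{prop:lower} bounds the mean contribution of these leaves by $KT^\kappa E\tau_A(y)$. By (\ref{eq:rates}), small leaves contribute at most $(T/A)^\kappa E\tau_A(y)$. The other points $y$ fill an area $o(h^2)$, and at each of them the first term has mean $O(T^\kappa)$. Altogether,
\begin{equation}\label{eq:Jstar}
E\|I-J^*\|^2\le(K+A^{-\kappa}+o(1))\,h^2T^\kappa .
\end{equation}

\noindent\emph{Step 2: describing the retained leaves.}
Write the set occupied by a retained leaf as $T(z+S')$, with $z\in\Z^2$ and $S'$ in the class $\{x_0+r_0Y_0:\ x_0\in[0,1)^2,\ r_0\in[1/A,A],\ Y_0\in\calY\}$. This class is totally bounded by (A-2). Replace $S'$ by an element of a finite $\delta$-net of the class, and round the color to within $\delta$. The leaf now has one of $C(A,\delta)$ \emph{types} (a shape and a color), and we call the pair formed by $z$ and the type its \emph{label}. Let $J'$ be $I_A$ with these rounded leaves laid on top, following a fixed order of the types. By (\ref{eq:triv}), (\ref{eq:perturb}), (\ref{eq:N1}) and (\ref{eq:Jstar}),
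\begin{equation}\label{eq:Jprime}
E\|I-J'\|^2\le\bigl(K+A^{-\kappa}+C(A)\delta+o(1)\bigr)h^2T^\kappa .
\end{equation}
The image $J'$ depends only on $I_A$ and on the set of labels that occur. A random subset of an $M$-element set, with mean size at most $n\le M/2$, has entropy at most $n\log(eM/n)$. We take $M$ of order $C(A,\delta)h^2T^{-2}$ and $n$ equal to the right-hand side of (\ref{eq:N1}). The set of labels therefore has entropy at most
\begin{equation}\label{eq:labels}
(1+o(1))\,\frac\kappa pK\,h^2T^{-p}\log(T^{-\kappa}).
\end{equation}

\noindent\emph{Step 3: describing the large leaves.}
When $AT<1/2$, the image $I_A$ on $Q_h$ is the collage of the large leaves that meet $Q_h$ and have depth at most $\tau^*$. By Lemma~\ref{lem:basic}(ii) and (\ref{eq:rates}), their number $N_0$ satisfies
\begin{equation}\label{eq:N0}
EN_0\le C(A^{-p}+o(1))\,h^2T^{-p}.
\end{equation}
List them in order of depth. A leaf with $2^{-j-1}<r\le2^{-j}$ occupies a set $2^{-j}(z+S')$, with $z\in\Z^2$ and $S'\in\calS$. Record $j$, $z$, the color to within $T^2$, and an element of an $\epsilon_j$-net of $\calS$. This defines a prefix code for a collage $J_0$. The leaf adds at most $\log\calN(\epsilon_j)+C\log(1/T)$ to the length of the code. It adds at most $4^{-j}\epsilon_j+CT^2$ to the bound (\ref{eq:perturb}) for $\|I_A-J_0\|_1$.

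Under (A-3), take $\epsilon_j=T^2$. The two costs per leaf are then at most $C\log(1/T)$ and $CT^2$, and we use (\ref{eq:N0}).

Under (A-2) with $h=1$, take $\epsilon_j=(2^jT)^{2/(1+\gamma)}$. The two costs are at most $(2^jT)^{-\omega}$ times the previous ones. The mean number of listed leaves at level $j$ is at most $C2^{jp}$, and since $\omega<p$,
$$
\sum_{j:\,2^{-j}>AT}2^{jp}(2^jT)^{-\omega}\le CA^{\omega-p}\,T^{-p}.
$$

Entropy is at most the mean length of a prefix code. So in both cases there is $\epsilon_A$, tending to $0$ as $A\to\infty$, such that for small $T$
$$
E\|I_A-J_0\|_1\le\epsilon_Ah^2T^\kappa,\qquad H(J_0)\le\epsilon_Ah^2T^{-p}\log(1/T).
$$
Define $J$ as $J'$, with $J_0$ in place of $I_A$. Then $\|J-J'\|_1\le\|I_A-J_0\|_1$. The result follows from (\ref{eq:triv}), (\ref{eq:Jprime}) and (\ref{eq:labels}), by choosing $A$ large, then $\delta$ small.
\cqfd

\subsection{Proof of the theorem and consequences}

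\paragraph{Proof of Theorem \ref{thm:risk}}
Keep the window $Q_h$ associated with $\sigma$, and set
$$
\psi_\sigma(u)=\frac{m(us)}{h^2KT^\kappa},\qquad0<u\le1 .
$$
Proposition~\ref{prop:lower}, applied at the noise level $\sigma/\sqrt u$, gives $\liminf\psi_\sigma(u)\ge u^{-\kappa/2}$ for each $u$. Next apply Lemma~\ref{lem:info}(ii) to the image $J$ of Proposition~\ref{prop:code}. We have $\MI(I;J)\le H(J)$ and $2\sigma^2\log(T^{-\kappa})\sim T^2$, so that
\begin{equation}\label{eq:area}
\limsup\int_0^1\psi_\sigma(u)\,du\le\frac\kappa p+1=\frac2p=\int_0^1u^{-\kappa/2}\,du .
\end{equation}
Fix $\eta\in(0,1)$. Fatou's lemma on $[0,1-\eta]$ and (\ref{eq:area}) give
$$
\limsup\int_{1-\eta}^1\psi_\sigma(u)\,du\le\int_{1-\eta}^1u^{-\kappa/2}du .
$$
Since $\psi_\sigma$ is nonincreasing, $\limsup\psi_\sigma(1)\le(1-\eta)^{-\kappa/2}$. Letting $\eta\to0$ shows that $\psi_\sigma(1)\to1$.
\cqfd

The same argument gives the number of nats needed to store the image. Let $B(d)$ be Shannon's rate--distortion function, that is, the infimum of $\MI(I;J)$ over all $J$ with $E\|I-J\|^2\le d$, on the unit square.

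\begin{corollary}\label{cor:rd}
Under {\rm (A-2)}, as $\sigma\to0$ and $d\to0$,
$$
\int_0^sm(u)\,du\sim\frac2p\,sKT^\kappa,\qquad
B(d)\sim\frac\kappa p\,K^{2/\kappa}\,d^{-p/\kappa}\log\frac1d .
$$
The second equivalent is unchanged if $\MI(I;J)$ is replaced by $H(J)$.
\end{corollary}

\paragraph{proof}
The first claim follows from (\ref{eq:area}) and Fatou's lemma. Proposition~\ref{prop:code}, with $(K+\epsilon)T^\kappa=d$, gives the upper bound for $H(J)$, hence for $B(d)$. For the lower bound, choose $\sigma$ such that $KT^\kappa=d$. Lemma~\ref{lem:info}(ii) gives $B(d)\ge(\frac1p-\frac12-o(1))sd$. Here $\frac1p-\frac12=\frac\kappa{2p}$ and $s\sim2(K/d)^{2/\kappa}\log(1/d)$.
\cqfd

\begin{remark}
Call a point \emph{faint} if its top leaf satisfies $r^2|Y|(c-c^-)^2<T^2$, where $c^-$ is the color that would be seen there without that leaf. The proof of Proposition~\ref{prop:lower} counts only the error at faint points. By Theorem~\ref{thm:risk}, the error of the Bayes denoiser at all other points is therefore $o(T^\kappa)$. In particular, locating the edges of large objects contributes nothing to first order.
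\end{remark}

\begin{remark}
Under (A-3), cut the unit square into patches of side $h$ and denoise each patch separately. By stationarity the risk is $R_h(\sigma)$, so nothing is lost if $h^2\gg T^p$. With (A-4), this condition is sharp up to a factor $L$. Indeed, reveal everything except the color of the top leaf at the center of the patch. For small $h$, its visible part in the patch has mean area at least $h^2/2$. What remains is to estimate one scalar in a noise of variance at least $\sigma^2/h^2$. Hence $R_h(\sigma)\ge C^{-1}\min(1,\sigma^2/h^2)$, and $R_h/R_1\to\infty$ if $h^2\ll T^p/L$.
\end{remark}

\section{The dead leaves denoiser on other images}
\label{sec:other}

We now apply the Bayes denoiser of the dead leaves prior to images that need not come from it. In this section $Q=[0,1]^2$, $\sigma\le1/e$, and the prior satisfies (A-3) and (A-4).

\subsection{An oracle inequality}

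For an image $f$ and $a>0$, define the \emph{complexity}
$$
\calC_a(f)=\inf\bigl\{\|f-g\|^2+a\,n(g)\ :\ g\mbox{ a collage}\bigr\}.
$$

\begin{theorem}\label{thm:oracle}
Let $a=\sigma^2L$. There is a constant $C$, depending only on the prior, such that for every image $f$ and $Z=f+\sigma W$,
\begin{equation}\label{eq:oracle}
\rho(f,s)\le E\int\|g-f\|^2\,\Pi(dg\,|\,Z)\le CL\,\bigl(\calC_a(f)+a\bigr).
\end{equation}
On average over the noise level, the factor $L$ can be removed:
\begin{equation}\label{eq:oracleav}
\frac1s\int_0^s\rho(f,u)\,du\le C\bigl(\calC_a(f)+a\bigr).
\end{equation}
\end{theorem}

We first show that the prior gives substantial mass to a neighborhood of every collage. For a leaf $\ell_0=(x_0,r_0,Y_0,c_0)$ and $\eta\le1/2$, let $\calB(\ell_0,\eta)$ be the set of leaves for which $|x-x_0|$, $|r-r_0|$, $|Y\sd Y_0|$ and $|c-c_0|$ are all at most $\eta$. By (A-3) and (A-4),
\begin{equation}\label{eq:box}
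\lambda(\calB(\ell_0,\eta))\ge C^{-1}\eta^{k+4}.
\end{equation}

\begin{lemma}\label{lem:mass}
If $g$ is a collage with $n(g)\le4\sigma^{-2}$, then $P(\|I-g\|^2\le C\sigma^2)\ge\sigma^{C(n(g)+1)}$.
\end{lemma}

\paragraph{proof}
Replace the background by a bounded number of leaves covering $Q$. We obtain leaves $\ell_1,\dots,\ell_N$, listed from the top, with $N\le n(g)+C$. Let $\eta=\sigma^4$. Inside each of the disjoint sets $\calB(\ell_i,\eta)\times((i-1)\eta,i\eta]$, choose a subset of intensity exactly $\mu=C^{-1}\eta^{k+5}\le1$. With probability $(\mu e^{-\mu})^N\ge\sigma^{CN}$, each of these subsets contains exactly one point of $\Phi$.

The rest of $\Phi$ is independent of this event. By (\ref{eq:rates}), its leaves of depth at most $N\eta$ cover a part of $Q$ of mean area at most $N\eta$. With probability at least $1/2$, this area is at most $2N\eta$. When both events occur, (\ref{eq:lip}) and (\ref{eq:perturb}) give $\|I-g\|^2\le\|I-g\|_1\le CN\eta\le C\sigma^2$.
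\cqfd

Next we must rule out that the posterior settles on complex images. These are typical for the prior, so they cannot be discarded as unlikely. We show that they are far from $f$, compared with their complexity, except on an event of exponentially small probability.

\begin{proposition}\label{prop:self}
For every $\delta>0$ there is $C_\delta$ such that, for every image $f$, all $a>0$ and all $\zeta\ge1$,
$$
P\bigl(\calC_a(I)>\delta\|I-f\|^2+C_\delta\,a\zeta\bigr)\le3e^{-\zeta}.
$$
\end{proposition}

\paragraph{proof}
Let $U_t$ be the part of $Q$ not covered by the leaves of depth less than $t$. It is predictable, and empty for $t>\tau^*$. The visible parts $V_\ell=S_\ell\cap U_t$, for $(\ell,t)\in\Phi$, partition $Q$ up to a null set. Keep only the leaves with $|V_\ell|>a$. They form a collage that agrees with $I$ on their visible parts. Hence
\begin{equation}\label{eq:Psi}
\calC_a(I)\le\Psi:=\sum_{\Phi}\min(|V_\ell|,a).
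\end{equation}
For a measurable set $U\subset Q$, put
$$
\phi_U(a)=\int\min(|S_\ell\cap U|,a)\,\lambda(d\ell)\le|U|,\qquad\Gamma(a)=\int_0^\infty\phi_{U_t}(a)\,dt\le\tau^* .
$$
By Lemma~\ref{lem:dev}, with probability at least $1-e^{-\zeta}$,
\begin{equation}\label{eq:up}
\Psi\le2\Gamma(a)+a\zeta .
\end{equation}

Now let $A\ge2a_2/a_1$, and consider
$$
X=\sum_\Phi\min\Bigl(1,\frac{A^2a}{|V_\ell|}\Bigr)\int_{V_\ell}(c_\ell-f)^2\ \le\ \|I-f\|^2 .
$$
Each term is at most $A^2a$. Under $\lambda$ the color is independent of the geometry, and $E(c-f(y))^2\ge\Var c$ at every point $y$. So $\tilde X\ge\Gamma(A^2a)\Var c$. By Lemma~\ref{lem:dev}, with probability at least $1-e^{-\zeta}$,
\begin{equation}\label{eq:down}
\Gamma(A^2a)\Var c\le2\|I-f\|^2+2A^2a\zeta .
\end{equation}

To link (\ref{eq:up}) and (\ref{eq:down}), we claim that for every measurable $U\subset Q$,
\begin{equation}\label{eq:scale}
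\phi_U(a)\le CA^{-\kappa}\phi_U(A^2a)+C(A)\,a,
\end{equation}
where $C$ does not depend on $A$. Put $\chi(r,a)=\int\min(|U\cap D(x,r)|,a)\,dx$, and let $r'\ge2r$. The average of $|U\cap D(x,r)|$ over $x\in D(w,r'-r)$ is at most $4(r/r')^2|U\cap D(w,r')|$. We use the concavity of $\min(\cdot,a)$, then integrate over $w$, to get
$$
\chi(r,a)\le4(r/r')^2\,\chi\bigl(r',(r'/r)^2a\bigr).
$$
Apply this with the radii $a_2r$ and $a_1Ar$. By (A-1), every $Y\in\calY$ satisfies
$$
\int\min(|U\cap(x+rY)|,a)\,dx\le\frac{4a_2^2}{a_1^2A^2}\int\min(|U\cap(x+ArY)|,A^2a)\,dx .
$$
Integrate against $r^{-\alpha}dr$ over $r\le1/A$. The substitution $r\mapsto Ar$ produces a factor $A^{\alpha-1}$, and $A^{\alpha-1}A^{-2}=A^{-\kappa}$. The leaves with $r>1/A$ contribute at most $C(A)a$, by (\ref{eq:rates}). This proves (\ref{eq:scale}).

Integrating (\ref{eq:scale}) over $t\le\tau^*$ gives $\Gamma(a)\le CA^{-\kappa}\Gamma(A^2a)+C(A)a\tau^*$. Moreover $\tau^*\le C\zeta$ with probability at least $1-e^{-\zeta}$. Together with (\ref{eq:up}) and (\ref{eq:down}), this shows that, with probability at least $1-3e^{-\zeta}$,
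$$
\Psi\le CA^{-\kappa}\|I-f\|^2+C(A)\,a\zeta .
$$
Since $\kappa>0$, it remains to take $A$ large.
\cqfd

\paragraph{Proof of Theorem \ref{thm:oracle}}
Choose a collage $g$ with $\|f-g\|^2+an(g)\le\calC_a(f)+a\le2$, and apply Lemma~\ref{lem:mass} to it. For a large enough $C_0$, the numbers $\epsilon^2=C_0(\calC_a(f)+a)$ and $\beta=s\epsilon^2$ satisfy
\begin{equation}\label{eq:priormass}
P(\|I-f\|\le\epsilon)\ge e^{-\beta},\qquad\beta\ge2L .
\end{equation}
Lemma~\ref{lem:info}(i) now gives (\ref{eq:oracleav}). The first inequality in (\ref{eq:oracle}) is Jensen's, and we turn to the second.

The posterior is proportional to $\calL(g)\Pi(dg)$, where
$$
\calL(g)=\exp\bigl(\langle g-f,W\rangle/\sigma-s\|g-f\|^2/2\bigr),\qquad E\calL(g)=1 .
$$
By (\ref{eq:priormass}) and Jensen's inequality on the ball $\|g-f\|\le\epsilon$, we have $\int\calL\,d\Pi\ge\exp(-3\beta/2+\xi)$, where $\xi$ is a centered Gaussian variable of variance at most $\beta$. Therefore
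\begin{equation}\label{eq:denom}
P\Bigl(\int\calL\,d\Pi<e^{-3\beta}\Bigr)\le e^{-\beta}.
\end{equation}

Let $n\le\sigma^{-2}$. The collages with at most $n$ leaves can be covered by $\exp(C_1(n+1)L)$ balls of radius $\sigma$ in $L^2(Q)$. To see this, discard the leaves that miss $Q$, round all parameters to within a small multiple of $\sigma^4$, and use (\ref{eq:lip}) and (\ref{eq:perturb}). Fix $\delta>0$ such that $6\delta\le1/256$ and $6\delta C_1\le1/64$. By Proposition~\ref{prop:self} with $\zeta=4\beta$, the set
$$
\mathcal E=\{g:\ \calC_a(g)>\delta\|g-f\|^2+4C_\delta L\epsilon^2\}
$$
has prior mass at most $3e^{-4\beta}$.

Put $u_j=2^ju_0$ and $u_0^2=C_2L\epsilon^2$. We take the constant $C_2$ so large that
$$
4C_\delta L\epsilon^2\le\delta u_0^2,\qquad u_0\ge16\epsilon\ge16\sigma,\qquad C_1L\le su_0^2/64 .
$$
Consider the shell $\mathcal H_j=\{g\notin\mathcal E:\ u_j<\|g-f\|\le2u_j\}$, which is empty unless $u_j\le1$. Each $g\in\mathcal H_j$ has $\calC_a(g)\le5\delta u_j^2$. So it lies within $u_j/16$ of a collage with at most $6\delta u_j^2/a$ leaves. It follows that $\mathcal H_j$ is covered by at most $\exp(su_j^2/32)$ balls of radius $u_j/8$.

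In each of these balls that meets $\mathcal H_j$, choose $g_0\in\mathcal H_j$ and put $e=(g_0-f)/\|g_0-f\|$. Every $g$ in the ball satisfies $\langle g-f,e\rangle\ge3u_j/4$. Let $\Omega$ be the event that $\sigma\langle W,e\rangle\le3u_j/8$ for all $j$ and all the directions $e$ so obtained. A standard Gaussian variable exceeds $3u_j/(8\sigma)$ with probability at most $\exp(-su_j^2/16)$. Hence
$$
P(\Omega^c)\le\sum_{j\ge0}\exp(-su_j^2/32)\le e^{-\beta}.
$$
Weighting by $\calL(g)$ shifts $\sigma\langle W,e\rangle$ by $\langle g-f,e\rangle$. So for every $g\in\mathcal H_j$,
$$
E[\calL(g)\indi_\Omega]\le\exp(-su_j^2/16)\le e^{-4\beta}.
$$
Adding the contribution of $\mathcal E$, we get $E\bigl[\indi_\Omega\int_{\|g-f\|>u_0}\calL\,d\Pi\bigr]\le4e^{-4\beta}$. With (\ref{eq:denom}), this yields
$$
E\,\Pi(\|g-f\|>u_0\,|\,Z)\le6e^{-\beta}\le6\sigma^2 .
$$
Since $\|g-f\|\le1$, the middle term of (\ref{eq:oracle}) is at most $u_0^2+6\sigma^2$.
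\cqfd

\subsection{Classical smoothness classes}

We now bound the complexity on the standard models of image processing. The constants below depend on $f$ only through the quantities named in each assumption.

\begin{corollary}\label{cor:rates}
Let $f$ be an image.
\begin{enumerate}[{\rm (a)}]
\item If $f$ has total variation at most $M$, then $\rho(f,s)\le C(M)\,\sigma L^{5/2}$.
\item Let $1\le q\le\infty$ and $0<\nu<1$, with $\nu>2/q-1$. If $f$ has norm at most $M$ in the Besov space $B_q^{\nu,\infty}(Q)$, then $\rho(f,s)\le C(M,q,\nu)\,L\,(\sigma^2L)^{\nu/(1+\nu)}$.
\item Assume that $\calY$ contains a disk. Let $f$ be obtained by laying at most $M$ colored bounded domains over one another on a constant background. If their boundaries are $C^2$, with length at most $M$ and reach at least $1/M$, then $\rho(f,s)\le C(M)\,\sigma^{4/3}L^{5/3}$.
\end{enumerate}
\end{corollary}

\paragraph{proof}
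Let $a=\sigma^2L$. For (a) and (b) we adapt the dyadic refinement of \cite{BS67} and \cite{CDPX99}. Fix $Y_0\in\calY$ and an odd integer $n_0\ge2a_2/a_1$. For a dyadic square $P\subset Q$ of side $2^{-j}$ and center $x_P$, let $P^*$ be the intersection with $Q$ of the concentric square of side $n_02^{-j}$. Let $f_{P^*}$ be the mean of $f$ on $P^*$, and $\osc(P)=\int_{P^*}(f-f_{P^*})^2$. If $2^{-j}\le a_1$, then $x_P+(2^{-j}/a_1)Y_0$ is an admissible leaf. It contains $P$, and its trace on $Q$ lies in $P^*$.

Start from the first level with $2^{-j}\le a_1$, and split a square whenever $\osc(P)>a$. Since $\osc(P)\le n_0^24^{-j}$, the process stops after at most $CL$ levels. It ends with $n\le C(1+n_a)$ squares, where $n_a$ is the number of dyadic squares with $\osc(P)>a$. Lay the leaves of the final squares in any order, with colors $f_{P^*}$. The squared error is at most the sum of their oscillations, hence at most $na$. Thus
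\begin{equation}\label{eq:tree}
\calC_a(f)\le Ca(1+n_a).
\end{equation}

(a) The planar Poincar\'e inequality bounds $\osc(P)^{1/2}$ by a constant times the total variation of $f$ in the interior of $P^*$. At each level the sets $P^*$ have bounded overlap. So $n_a\le CMLa^{-1/2}$, and we conclude with (\ref{eq:tree}) and (\ref{eq:oracle}).

(b) We may assume $q\le2$. Let $f_i$ be the function obtained by averaging $f$ on the squares of level $i$. By Jensen's inequality and the bound on the $L^q$ modulus of smoothness,
$$
\|f_{i+1}-f_i\|_{L^q(Q)}\le CM2^{-i\nu},\qquad
\Bigl(\sum_{P\text{ of level }j}\|f_j-f_{P^*}\|^q_{L^q(P^*)}\Bigr)^{1/q}\le CM2^{-j\nu}.
$$
If a function is constant on the squares of level $i\ge j$, its $L^2(P^*)$ norm is at most $2^{i(2/q-1)}$ times its $L^q(P^*)$ norm. Write $f-f_{P^*}=f_j-f_{P^*}+\sum_{i\ge j}(f_{i+1}-f_i)$. Minkowski's inequality and bounded overlap give
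$$
\Bigl(\sum_{P\text{ of level }j}\osc(P)^{q/2}\Bigr)^{1/q}\le C(M,q,\nu)\,2^{-j(\nu+1-2/q)}.
$$
Up to a constant, $n_a$ is therefore at most $\sum_j\min(4^j,a^{-q/2}2^{-j(q\nu+q-2)})$. This sum is of order $a^{-1/(1+\nu)}$, and we conclude as before.

(c) Let $\Omega$ be one of the domains, and $r_*=\min(a_1,1/(2M))$. Place disks of radius $r_*$ with centers spaced by $\delta$ along the inner parallel curve at distance $r_*$ from $\partial\Omega$. This curve has length and curvature at most $C(M)$. Add at most $C(M)$ disks of the same radius, centered in and covering the set of points of $\Omega$ at distance at least $r_*$ from $\partial\Omega$. All these disks lie in $\overline\Omega$.

A point of $\Omega$ at distance $d<r_*$ from $\partial\Omega$ has the form $w+(r_*-d)\mathbf n$, where $w$ is on the parallel curve and $\mathbf n$ is the outer normal. Some center $w'$ satisfies $|w-w'|\le\delta$ and $|\langle w-w',\mathbf n\rangle|\le C(M)\delta^2$. The squared distance from the point to $w'$ is then at most $r_*^2-r_*d+C(M)\delta^2$. So $C(M)/\delta$ disks cover $\Omega$ up to an area $C(M)\delta^2$. Do this for each domain, keeping their order, and take $\delta=a^{1/3}$. We obtain $\calC_a(f)\le C(M)a^{2/3}$.
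\cqfd

For $M$ large enough, the minimax risks of these three classes are at least of order $\sigma$, $\sigma^{2\nu/(1+\nu)}$ and $\sigma^{4/3}$ respectively (\cite{DJ98}, \cite{KT93}). So a single denoiser, built from randomly colored disks, is minimax up to logarithms on all of them. In case (c), wavelet thresholding only achieves the order $\sigma$, and the better rate was the motivation for geometric dictionaries such as wedgelets, \cite{Don99}.

\begin{remark}\label{rem:three}
The training sets of \cite{AGLS25} use $\alpha=3$ and a smallest size. Lemma~\ref{lem:mass} only needs each point to be covered at rate one, and the density of sizes to be bounded below by a power of $\sigma$. So (\ref{eq:oracleav}) also holds for the prior with $\alpha=3$ and sizes in $[\sigma,1]$, when $\calC_a$ is defined with leaves of these sizes. For small $\sigma$, the collages in the above proof are of this kind. The three rates therefore hold for that prior too, on average over the noise level.
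\end{remark}

\subsection{Dead leaves with other parameters}

Finally, let $I'$ be another dead leaves image. It may have any exponent $\alpha'\in(1,3)$, any nonconstant color law on $[0,1]$, and any shape law on $\calY$. Quantities attached to $I'$ carry a prime. Thus $m'(s)$ is its Bayes risk, given by Theorem~\ref{thm:risk}. Let $\tilde m(s)=E\rho(I',s)\ge m'(s)$ be the risk on $I'$ of the denoiser built from $\Pi$.

By (\ref{eq:Psi}) and Lemma~\ref{lem:basic}(ii), $E\calC_a(I')\le Ca^{\kappa'/2}$. So Theorem~\ref{thm:oracle} gives $\tilde m(s)\le CL\,m'(s)$ at every small noise level. At most levels there is no loss at all.

\begin{theorem}\label{thm:mismatch}
As $s\to\infty$, we have $\int_0^s\tilde m(u)\,du\sim\int_0^sm'(u)\,du$. Consequently, for every $\epsilon>0$, the set of $u\in[0,s]$ such that $\tilde m(u)>(1+\epsilon)m'(u)$ has measure $o(s)$.
\end{theorem}

\paragraph{proof}
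In this proof $T^2=2\kappa'\sigma^2L$, and constants may depend on both models. By Corollary~\ref{cor:rd}, the first claim reduces to
\begin{equation}\label{eq:goal}
\limsup\frac1{sT^{\kappa'}}\int_0^s\tilde m(u)\,du\le\frac2{p'}K' .
\end{equation}
Apply the construction of Proposition~\ref{prop:code} to $I'$, with $h=1$ and parameters $A$ and $\delta$. The collage $J'$ consists of $N_0$ large leaves, under at most $N_1$ labelled leaves. It satisfies (\ref{eq:N1}), (\ref{eq:Jprime}) and (\ref{eq:N0}) with primed parameters. Given $J'$ and its leaves, we define an event $\calA$ on which an independent sample $\Phi$ of the prior imitates $J'$. Put
$$
\theta=T^{\kappa'-\kappa}/L,\qquad\calR=\{(\ell,t):\ r\ge T/A,\ |x|\le a_2+3,\ t\le\theta\}.
$$
The intensity of $\calR$ is at most $C(A)\theta T^{-p}=C(A)T^{-p'}/L$.

Cut $(0,\theta/2]$ into equal intervals, one for each type, in the order in which the types are stacked. Take a label with position $z$, shape $x_0+r_0Y_0$ and color $c_0$. Its \emph{box} is the set of $(\ell,t)$ such that $t$ lies in the interval of its type, and
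\begin{gather*}
x/T-z\in[0,1)^2\cap D(x_0,\delta),\qquad r/T\in[r_0,r_0+\delta],\\
|Y\sd Y_0|\le\delta,\qquad|c-c_0|\le\delta .
\end{gather*}
This box has intensity at least $\theta T^{3-\alpha}/C(A,\delta)=T^{\kappa'}/(C(A,\delta)L)$. Next cut $(\theta/2,\theta]$ into $N_0$ equal intervals. The box of the $i$th large leaf $\ell_i$ is the product of $\calB(\ell_i,T^2)$ with the $i$th interval. By (\ref{eq:box}), its intensity is at least $\sigma^C/N_0$.

For small $\sigma$, all these boxes are disjoint subsets of $\calR$. Let $\calA$ be the event that $\Phi$ has exactly one point in each box and no other point in $\calR$. Its probability is the product of the intensities of the boxes, times the exponential of minus the intensity of $\calR$. Hence
$$
\log\frac1{P(\calA)}\le\frac{C(A)T^{-p'}}L+N_1\log\bigl(C(A,\delta)LT^{-\kappa'}\bigr)+N_0(CL+\log N_0).
$$
We have $N_0\log N_0\le2N_0\log(1/T)+T^2N_0^2$, and $T^2EN_0^2\le CT^{2-2p'}=o(T^{-p'})$ by Lemma~\ref{lem:basic}(ii). Averaging over $I'$ and using (\ref{eq:N1}) and (\ref{eq:N0}), we get
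\begin{equation}\label{eq:cost}
2\sigma^2E\log\frac1{P(\calA)}\le\Bigl(\frac{\kappa'}{p'}K'+CA^{-p'}+o(1)\Bigr)T^{\kappa'}.
\end{equation}

Given $\calA$, the process $\Phi$ is still Poisson outside $\calR$. Its other leaves of depth at most $\theta$ that meet $Q$ have $r<T/A$. They cover a mean area at most $\theta T^\kappa=T^{\kappa'}/L$. By (\ref{eq:lip}) and (\ref{eq:perturb}),
$$
E\bigl[\|I-J'\|_1\,\big|\,\calA\bigr]\le T^{\kappa'}/L+CN_0T^2+C(A)\,\delta N_1T^2 .
$$
Combine this with (\ref{eq:triv}) and (\ref{eq:Jprime}). The average over $I'$ of $E[\|I-I'\|^2\,|\,\calA]$ is at most
\begin{equation}\label{eq:dist}
\bigl(K'+A^{-\kappa'}+CA^{-p'}+C(A)\delta+o(1)\bigr)T^{\kappa'}.
\end{equation}
Now apply Lemma~\ref{lem:info}(i) with $f=I'$, and add (\ref{eq:cost}) and (\ref{eq:dist}). Letting $\delta\to0$, then $A\to\infty$, gives (\ref{eq:goal}), since $1+\kappa'/p'=2/p'$.

For the second claim, note that $\int_0^s(\tilde m-m')=o(sm'(s))$ and that the integrand is nonnegative. On the set in question, it is at least $\epsilon m'(u)\ge\epsilon m'(s)$.
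\cqfd

\paragraph{Concluding remarks}
The dead leaves field can indeed serve as a Bayes prior. Its denoising risk is explicit to first order, and is attained on small patches. Its denoiser is close to optimal on the classical image models, which gives one mathematical reason why training on synthetic leaves transfers to other images.

Several questions remain. We have not tried to optimize the logarithms in Corollary~\ref{cor:rates}, and we do not know whether the factor $L$ in (\ref{eq:oracle}) is needed, or whether Theorem~\ref{thm:mismatch} holds at every noise level. Proposition~\ref{prop:self} uses $\alpha<3$, so for the scale-invariant prior we only have the averaged bound of Remark~\ref{rem:three}. When (A-2) fails, we expect that edges can dominate the risk, and the constant should then depend on the law of the boundaries. Lastly, our results concern the exact posterior mean. How fast it can be computed or learned is a separate problem.

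\end{document}
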